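# Density profiles and spin modes of a trapped spin-orbit-coupled Bose-Einstein condensate beyond the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean-field ground states of a trapped condensate with Raman-induced spin-orbit coupling in the limit of weak spin-dependent interactions, as appropriate to $^{87}$Rb. We use no ansatz for the stripes, no low-density assumption and no local density approximation. We prove that the ground states converge to the minimizers of one explicit functional of the spin-up fraction. Under a convexity condition, the mixed phase occupies a detuning window whose ends are two eigenvalues, and both transitions are continuous. The central dip in the spin-up density predicted by Lü and Sheehy survives at any density in sufficiently large clouds, but it is impossible below an explicit cloud size. Their own example misses the necessary condition by a factor of twelve. In the associated adiabatic dynamics, the trapped spin modes stay gapped at the coupling where their sound velocity vanishes.

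## I. Introduction

Raman lasers can tie the spin of an ultracold atom to its momentum. In a $^{87}$Rb condensate, Lin *et al.* [1] observed a mixed phase of two dressed spin states that phase separates as the Raman coupling grows. The two states interfere and form density stripes [2,3], which have since been detected by Bragg scattering [4,5] and imaged directly [6].

Lü and Sheehy [7] analyzed this phase with a nonzero detuning and the unequal scattering lengths of $^{87}$Rb. They predicted that in a trap the spin-up density has a minimum at the center of a mixed core, surrounded by a pure spin-up shell. They also found a sound velocity that vanishes at phase separation. Their two-mode model requires the chemical potential $\mu$ to be small compared with the recoil energy $E_L$, and their profiles rely on the local density approximation (LDA). In their own example, however, $\mu\approx0.8E_L$ and the spin healing length is a quarter of the largest cloud radius.

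Later work relaxed some of these assumptions. The mixture model has been extended to large Raman coupling at low density [6]. For a uniform gas with equal intraspecies couplings, there is perturbation theory at arbitrary density [8,9] and a hydrodynamic theory of sound [10]. Trapped stripes and their modes have been studied numerically and with sum rules [11,12]. For mixtures without spin-orbit coupling, the dip occurs in the LDA [13], kinetic energy is known to favor mixing [14], and trapped segregated states have been analyzed rigorously in density and spin variables [15]. Rigorous results with Raman coupling concern other limits [16,17]. To our knowledge, there is no analytic theory of the trapped mixed phase that retains both a finite $\mu/E_L$ and a finite spin healing length.

Here we derive such a theory from the full Gross-Pitaevskii (GP) functional. It contains the results of Ref. [7] as the limit of a dilute and infinitely large cloud, and it shows when they fail.

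Section II states the model and the reduction theorem. Section III gives the phase diagram in a trap, Sec. IV the density profiles, and Sec. V the spin modes. Section VI concludes, and the Appendix proves the theorem.

## II. Model

We set $\hbar=1$ and consider the zero-temperature grand potential of Refs. [1,7],

$$
F[\Psi]=\int d^3r\Big[\frac{|\nabla\Psi|^2}{2m}+(V-\mu)|\Psi|^2+\frac{\Omega}{2}\Psi^\dagger\Sigma\Psi-\frac{\Delta}{2}\Psi^\dagger\sigma_z\Psi+\frac{c_0}{2}|\Psi|^4+\frac{c_2}{2}\big(|\Psi|^4-|\Psi_\uparrow|^4\big)\Big],
\tag{1}
$$

$$
\Sigma=\begin{pmatrix}0&e^{2ik_Lx}\\ e^{-2ik_Lx}&0\end{pmatrix},\qquad V=\frac m2\sum_i\omega_i^2x_i^2 .
$$

Here $\Omega>0$ is the Raman coupling, $\Delta=-\delta$ is the detuning in favor of spin up, and $c_0>0>c_2$. We write $E_L=k_L^2/2m$ and $\hat\Omega=\Omega/4E_L$.

The Thomas-Fermi density is $n=(\mu-V)_+/c_0$, with central value $n_0=\mu/c_0$ and largest radius $L$. We put $\tilde n=n/n_0$ and call $\{n>0\}$ the cloud. Let $\eta>0$ be the scalar ground state at $\Omega=\Delta=c_2=0$, and $F_\eta$ its grand potential.

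Two parameters organize the problem:

$$
\epsilon=\frac{|c_2|}{c_0},\qquad \kappa=\frac{e_0}{|c_2|n_0},\qquad\text{where } e_0=\frac1{2mL^2}=\frac{\omega_{\min}^2}{4\mu}.
\tag{2}
$$

Thus $\sqrt\kappa$ is the spin healing length in units of $L$. The mixed phase occurs for $\hat\Omega^2$ and $\Delta/\mu$ of order $\epsilon$ [1,7]. We therefore let $\epsilon\to0$ at fixed $m,\mu,c_0,k_L$, trap shape, $\Omega^2/\epsilon$ and $\Delta/\epsilon$. The parameter $\kappa$ is either fixed or tends to zero at any rate. The ratio $\mu/E_L$ is arbitrary.

For a spin-up fraction $f=\sin^2\theta$, with $0\le\theta\le\pi/2$, define

$$
\mathcal E[f]=\int d^3r\,n\Big[\frac{|\nabla\theta|^2}{2m}+W(n,f)\Big],\qquad W=-\Delta f+\tfrac12|c_2|nf^2+\gamma(n)\,nf(1-f),
\tag{3}
$$

$$
\gamma(n)=\frac{c_0\hat\Omega^2}{1+\nu},\qquad \nu=\frac{c_0n}{2E_L}.
\tag{4}
$$

At fixed $\kappa$, the functional $\mathcal E/\epsilon L^3$, written in the variable $\mathbf r/L$, does not depend on $\epsilon$. Convergence below refers to this variable.

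**Theorem.** *Let $\Psi$ minimize (1), and let $f_\epsilon=|\Psi_\uparrow|^2/|\Psi|^2$. In the limit just described, the following hold.*

*(a) The grand potential is*

$$
\min F=F_\eta+\int\Big[\Big(\frac\Delta2-E_L\hat\Omega^2\Big)n+\frac{c_2}{2}n^2\Big]+\min\mathcal E+o(\epsilon L^3).
\tag{5}
$$

*(b) At fixed $\kappa$, every sequence of ground states has a subsequence along which $f_\epsilon$ converges in $L^2(n)$ to a minimizer of $\mathcal E$. If $\kappa\to0$, then $f_\epsilon$ converges in $L^2(n)$ to the pointwise minimizer of $W$.*

*(c) For some phase $\phi(\mathbf r)$, the total density satisfies, in mean square,*

$$
|\Psi|^2=\eta^2-\frac{2\hat\Omega\,n}{1+\nu}\sqrt{f_\epsilon(1-f_\epsilon)}\,\cos(2k_Lx+\phi)+o(\sqrt\epsilon).
\tag{6}
$$

*At fixed $\kappa$, the phase $\phi$ can be taken constant along the subsequences in (b).*

The bare and dressed fractions differ by $O(\hat\Omega)$, so $f$ describes both. The factor $1/(1+\nu)$ arises because repulsion flattens the stripes. For a uniform gas at $f=1/2$ it reproduces the energy and contrast found perturbatively by Martone and Stringari [8]. Dropping $\nu$ and the gradient term gives the model of Ref. [7] at leading order in $\epsilon$.

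Our *reference cloud* is that of Fig. 1 in Ref. [7], whose $E_R$ we read as $E_L$. It has $1.8\times10^5$ atoms, trap frequencies $(50,50,140)$ Hz, $\mu=1465.5$ Hz, $E_L=1775$ Hz, $\Delta=3$ Hz, $\Omega=0.15E_L$ and $\epsilon=4.634\times10^{-3}$. Energies are quoted divided by $2\pi$. This gives $e_0=0.426$ Hz and $\kappa=0.063$. All numbers below are evaluations of the limiting theory.

## III. Phase diagram in a trap

Define

$$
G_\downarrow(n)=\gamma n,\qquad G_\uparrow(n)=(|c_2|-\gamma)n,\qquad\text{so that}\quad \partial_fW=fG_\uparrow+(1-f)G_\downarrow-\Delta .
\tag{7}
$$

The function $G_\downarrow$ is increasing and concave, and $G_\uparrow$ is convex. Their central values are $A=G_\uparrow(n_0)$ and $B=G_\downarrow(n_0)$. In the reference cloud, $A=5.33$ Hz and $B=1.46$ Hz.

Since $W$ is even and $\pi$-periodic in $\theta$, the restriction on $\theta$ is inactive. A minimizer is therefore smooth in the cloud and solves

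$$
\frac{1}{2mn}\nabla\cdot(n\nabla\theta)=\sin\theta\cos\theta\;\partial_fW .
\tag{8}
$$

Applying the strong maximum principle to $\theta$ and to $\pi/2-\theta$ leaves three possibilities: $f\equiv0$, $f\equiv1$, or $0<f<1$ everywhere. At nonzero $\kappa$ the mixed phase thus fills the cloud, and there is no pure outer shell.

The uniform miscibility condition is replaced by

$$
Q[v]\equiv\int n\Big[\frac{|\nabla v|^2}{8m}+\frac12(G_\uparrow-G_\downarrow)v^2\Big]>0\quad\text{for all }v\ne0 .
\tag{9}
$$

To leading order, the phase-separation boundary of Ref. [7] is $\Omega_0=4E_L\sqrt{\epsilon/2}$. For $\Omega\le\Omega_0$ we have $G_\uparrow>G_\downarrow$ throughout the cloud, so (9) holds. The lowest eigenvalue of $Q$ is then positive, and by continuity (9) also holds on an interval above $\Omega_0$.

Introduce the two eigenvalues

$$
\Delta_\downarrow=\inf_v\frac{\int n\,[\,G_\downarrow v^2+|\nabla v|^2/2m\,]}{\int nv^2},\qquad
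\Delta_\uparrow=\sup_v\frac{\int n\,[\,G_\uparrow v^2-|\nabla v|^2/2m\,]}{\int nv^2}.
\tag{10}
$$

*Under condition (9), the minimizer of $\mathcal E$ is unique and depends continuously on $\Delta$. It is pure spin down for $\Delta\le\Delta_\downarrow$, mixed for $\Delta_\downarrow<\Delta<\Delta_\uparrow$, and pure spin up for $\Delta\ge\Delta_\uparrow$.*

To prove this, put $h=f(1-f)$, so that $|\nabla\theta|^2=|\nabla f|^2/4h$. Then

$$
\mathcal E[f]=\frac1{8m}\int n\,\frac{|\nabla f|^2}{h/(1-h)}+Q[f]+\int n(G_\downarrow-\Delta)f .
\tag{11}
$$

The denominator $h/(1-h)$ is concave in $f$, because its second derivative is $-6h/(1-h)^3$. The first integrand is therefore jointly convex in $(f,\nabla f)$, and $\mathcal E$ is strictly convex. This gives uniqueness. Continuity in $\Delta$ follows from uniqueness and the compactness supplied by the gradient term.

Next, $|\nabla\theta|^2=|\nabla\sqrt f|^2/(1-f)\ge|\nabla\sqrt f|^2+|\nabla f|^2/4$, and the same holds with $1-f$ in place of $f$. Hence

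$$
\mathcal E[f]-\mathcal E[0]\ge(\Delta_\downarrow-\Delta)\int nf+Q[f],\qquad
\mathcal E[f]-\mathcal E[1]\ge(\Delta-\Delta_\uparrow)\int n(1-f)+Q[1-f].
\tag{12}
$$

The pure states are thus minimizers outside the window. Inside it, take $\theta=tv$ or $\theta=\pi/2-tv$, with $v\geq0$ a bounded near-optimizer in (10). Either pure state then loses energy at order $t^2$. The window is not empty: choosing $v=1$ in (10) gives $\Delta_\uparrow-\Delta_\downarrow\ge2Q[1]/\!\int n>0$. This completes the proof.

In particular, $N_\uparrow/N$ takes every value in $(0,1)$, so a balanced trapped mixture can be an equilibrium state.

The thresholds can be bracketed in closed form. For any trap anisotropy, $\nabla\cdot(\tilde n^2\mathbf r)=7\tilde n(\tilde n-\frac47)$. Integrating by parts and completing the square gives, for real $s$,

$$
\int n\Big[\frac{|\nabla v|^2}{2m}+s\big(\tilde n-\tfrac47\big)v^2\Big]\ge-\frac{2ms^2}{49}\int n\,\tilde n^2r^2v^2\ge-\frac{4s^2}{1323\,e_0}\int nv^2 .
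\tag{13}
$$

The last step uses $r^2\le L^2(1-\tilde n)$ and $\tilde n^2(1-\tilde n)\le4/27$.

Combine (13) with the chord bounds $G_\downarrow\ge B\tilde n$ and $G_\uparrow\le A\tilde n$. In the other direction, use $v=1$ and Jensen's inequality, noting that the mean density is $4n_0/7$. The result is

$$
\frac{4B}{7}-\frac{4B^2}{1323e_0}\le\Delta_\downarrow\le G_\downarrow\Big(\frac{4n_0}{7}\Big),\qquad
G_\uparrow\Big(\frac{4n_0}{7}\Big)\le\Delta_\uparrow\le\frac{4A}{7}+\frac{4A^2}{1323e_0}.
\tag{14}
$$

For the reference cloud,

$$
0.81\text{ Hz}<\Delta_\downarrow<0.96\text{ Hz},\qquad 2.92\text{ Hz}<\Delta_\uparrow<3.25\text{ Hz}.
$$

The model of Ref. [7] instead gives a mixed region for all $0<\Delta<4.73$ Hz. The detuning of 3 Hz used there lies within 0.25 Hz of the fully polarized boundary.

## IV. Density profiles

### A. Large clouds

As $\kappa\to0$, the theorem establishes the LDA for $W$. Where $G_\uparrow>G_\downarrow$, the minimizer is $f=0$ for $\Delta\le G_\downarrow$ and $f=1$ for $\Delta\ge G_\uparrow$. In between, the spin-up density $n_\uparrow=nf$ is

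$$
n_\uparrow=\frac{\Delta-\gamma(n)n}{|c_2|-2\gamma(n)},\qquad
\frac{dn_\uparrow}{dn}=-\frac{\gamma\,(1+2\nu f)}{(1+\nu)(|c_2|-2\gamma)}<0 .
\tag{15}
$$

Where $G_\uparrow\le G_\downarrow$, the gas is pure, with $f=1$ for $\Delta>|c_2|n/2$ and $f=0$ for $\Delta<|c_2|n/2$.

The outward increase of $n_\uparrow$ found in Ref. [7] therefore holds in the mixed region at every density. A mixed core exists when $B<\Delta<A$. This window is nonempty exactly when $\Omega^2<\Omega_0^2(1+\mu/2E_L)$.

The density dependence is substantial. At the reference values of $\mu$, $\Omega$ and $\Delta$, it reduces the central slope $|dn_\uparrow/dn|$ from 0.77 to 0.35. It also raises the limiting coupling from $0.19E_L$ to $0.23E_L$.

### B. Finite clouds

Suppose the center is locally miscible, $B\le A$, and define

$$
\Gamma=\max_{0\le t\le1}\;t\,[A-\Delta-(A-B)t].
$$

*If*

$$
\Gamma<\frac{\omega_x^2+\omega_y^2+\omega_z^2}{4\mu},
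\tag{16}
$$

*then for every minimizer with $f\not\equiv0$, the function $\sqrt{n_\uparrow}$ is strictly superharmonic in the cloud. In particular, $n_\uparrow$ has no local minimum anywhere.*

To see this, apply the Laplacian to $\sqrt{n_\uparrow}=\sqrt n\sin\theta$, and use (8) and $\nabla^2n=-m\sum_i\omega_i^2/c_0$. This gives the identity

$$
\frac{\nabla^2\sqrt{n_\uparrow}}{2m\sqrt{n_\uparrow}}=(1-f)\,\partial_fW-\frac{\sum_i\omega_i^2}{4c_0n}-\frac{|\nabla\theta|^2}{2m}-\frac{|\nabla n|^2}{8mn^2}.
\tag{17}
$$

Throughout the cloud, $G_\uparrow\le A$, $G_\downarrow\le B$ and $c_0n\le\mu$. By (7) the first term is at most $\Gamma$, so (16) makes the right side negative.

When the LDA predicts a mixed core, $\Gamma=(A-\Delta)^2/4(A-B)$. In the reference cloud, $\Gamma=0.35$ Hz, whereas the right side of (16) is $4.2$ Hz. **The central minimum predicted in Ref. [7] for this cloud is therefore excluded, by a factor of twelve.** Keep the trap, the Raman coupling and the central LDA fraction $f=0.40$ from (15) unchanged. Then (16) continues to hold until $\mu\approx4.5$ kHz, or about $3\times10^6$ atoms.

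There is also a bound that does not involve $\Omega$ or $\Delta$. For $\Delta\le0$ the minimizer is $f\equiv0$. For $\Delta>0$,

$$
\Gamma\le\frac{A-B}{4}+B\le\frac{A+B}{2}=\frac{\epsilon\mu}{2}.
$$

A dip at any detuning, and at any coupling with a miscible center, therefore requires

$$
2\epsilon\mu^2\ge\omega_x^2+\omega_y^2+\omega_z^2 .
\tag{18}
$$

The reference cloud violates this condition too.

Conversely, let $B<\Delta<A$. As $\kappa\to0$ the minimizers of $\mathcal E$ converge to the LDA profile, by the last step of the Appendix. For small enough $\kappa$, the average of $n_\uparrow$ near the center is then lower than its average near the edge of the mixed core. The necessary condition and the sufficient condition are both of the form $\kappa<\text{const}$.

In a spherical trap satisfying (9), the unique minimizer is radial, and (16) implies that $n_\uparrow$ decreases strictly with radius. In an anisotropic trap, (16) excludes a minimum but does not by itself exclude a saddle.

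## V. Spin modes

At fixed $\kappa$, spin frequencies are of order $\epsilon$. Density modes have frequencies of order $\sqrt\epsilon$, and the stripe amplitude responds on the scale $E_L$. We therefore eliminate these fast variables adiabatically, as is usual in spinor hydrodynamics [18]. Unlike the static reduction, this step is not accompanied by a convergence proof.

Inserting the wave function of Step 4 of the Appendix, with a time-dependent unit spinor $z$, into the GP action gives at leading order

$$
S=\int dt\,d^3r\;n\Big[iz^\dagger\partial_tz-\frac{|\nabla z|^2}{2m}-W(n,|z_\uparrow|^2)\Big].
\tag{19}
$$

The rest of this section is exact for this action.

Linearize about a mixed minimizer. Write $\delta f=hy$, and let $\varphi=\alpha_\uparrow-\alpha_\downarrow$ be the relative phase. Up to a total derivative, the quadratic Lagrangian is $-\int nhy\,\partial_t\varphi-\mathcal T-\frac12\mathcal U$, where

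$$
\mathcal T=\frac1{2m}\int\big(n_\uparrow|\nabla\alpha_\uparrow|^2+n_\downarrow|\nabla\alpha_\downarrow|^2\big)\ge\frac1{2m}\int nh|\nabla\varphi|^2,
$$

$$
\mathcal U=\int nh\Big[\frac{|\nabla y|^2}{4m}+\Big(\frac{|\nabla\theta|^2}{m}+(G_\uparrow-G_\downarrow)h\Big)y^2\Big].
\tag{20}
$$

For a mode with $y\propto\cos\omega t$ and phases $\propto\sin\omega t$, the equations of motion give

$$
\omega\Big|\int nhy\varphi\Big|=2\mathcal T=\mathcal U
$$

for the amplitudes. If $\omega\ne0$, then $\int nhy=0$, so we may subtract the mean of $\varphi$.

Let $\Lambda$ be the infimum of $\int nh|\nabla v|^2/(2m\int nhv^2)$ over $v$ with $\int nhv=0$. Let $M$ be the infimum of the coefficient of $y^2$ in the square bracket of (20). For $\Omega\le\Omega_0$ we have $M\ge0$, and the Cauchy-Schwarz inequality gives

$$
\omega^2\ge\Lambda(\Lambda+2M).
\tag{21}
$$

In a uniform gas, (21) is the lowest Bogoliubov frequency, with squared sound velocity $(|c_2|-2\gamma)n_\uparrow n_\downarrow/mn$. At $\nu=0$ this is the result of Ref. [7].

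In a trap, $\Lambda$ is strictly positive. The Brascamp-Lieb inequality [19] bounds the variance of $v$ in a density $\propto e^{-U}$, with $U$ strictly convex, by the mean of $\nabla v\cdot(\mathrm{Hess}\,U)^{-1}\nabla v$. Here $\mathrm{Hess}(-\ln n)\ge2/L^2$, so

$$
\omega\ge\Lambda\ge\frac{\inf h}{\sup h}\;\frac{\omega_{\min}^2}{2\mu}.
\tag{22}
$$

It remains to check that $\inf h>0$. By (8), $\nabla\cdot(n\nabla\theta)\le Cn\theta$ for some $C>0$. On a thin shell $\tilde n<s$, the function $\psi=1+\tilde n^2/s^2$ satisfies the opposite inequality. The weak maximum principle needs no boundary condition at $n=0$, and it gives $\theta\ge\frac12\psi\min_{\tilde n=s}\theta>0$ on the shell. The same argument applies to $\pi/2-\theta$.

The spin modes therefore stay gapped up to and including $\Omega_0$, apart from the zero modes of the two constant phases.

## VI. Concluding remarks

For weak spin-dependent interactions, the functional (3) determines the trapped ground state at arbitrary $\mu/E_L$, from clouds comparable to the spin healing length to arbitrarily large ones. The outward increase of the spin-up density is a real property of the mixed phase, but only in clouds large enough to satisfy (18).

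The proof uses only that the spin-dependent interaction is a quadratic form in the two densities with coefficients of order $\epsilon$. It therefore applies, with the corresponding $W$, to any species with nearly equal scattering lengths. It does not cover the strongly coupled stripes of Ref. [6], and it gives no numerical error bound at finite $\epsilon$. Convergence of the full Bogoliubov spectrum to that of (19) remains to be proved.

## Appendix: Derivation of the effective energy

We set $2m=1$ and define

$$
K=2k_L,\qquad \beta=\frac{\hat\Omega}{2}=\frac{\Omega}{2K^2},\qquad a=\mu-V,\qquad \langle Z\rangle=L^{-3}\!\int Z\,d^3r .
$$

We write $a_\pm=\max(\pm a,0)$. The symbol $\lesssim$ hides constants independent of $\epsilon$ and $L$. Our scaling gives $\beta\lesssim\sqrt\epsilon$ and $1/L\lesssim\sqrt\epsilon$. The matrix $T=\Sigma'/K$ satisfies $T^2=1$ and $T'=-K\Sigma$.

For any field $\Phi$, put

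$$
X[\Phi]=\Big\langle|\nabla\Phi|^2+\frac{c_0}{2}(|\Phi|^2-n)^2+a_-|\Phi|^2\Big\rangle .
$$

The spin-independent part of $F/L^3$ equals $X-c_0\langle n^2\rangle/2$. Splitting space at $V=2\mu$ shows that $\langle|\Phi|^2+|\Phi|^4\rangle\lesssim1+X$. It also shows that $X\to0$ implies $|\Phi|^2\to n$ in both $L^1$ and $L^2$.

### Step 1. The scalar ground state

The function $\eta$ solves $\nabla^2\eta=w\eta$, where $w=c_0\eta^2-a=c_0(\eta^2-n)+a_-$. Let $\tau=C_1L^{-2/3}$, with $C_1$ a large constant. We claim that

$$
X[\eta]\lesssim\tau^2,\qquad \sup|\eta^2-n|\lesssim\tau,\qquad \langle|w|\eta^2\rangle\lesssim\tau^2 .
\tag{A1}
$$

The trial function $c_0^{-1/2}\min(\sqrt{a_+},a_+/\sqrt\tau)$ has $X\lesssim L^{-2}\ln L$. This proves the first bound.

For an upper barrier, put $R=\sqrt{a^2+4\tau^2}$ and $c_0\bar\eta^2=\bar N=(a+R)/2$. Then $\bar N(\bar N-a)=\tau^2$ and $d\ln\bar\eta/da=1/2R$. Since $\nabla^2a<0$ and $|\nabla a|^2\lesssim(\mu+|a|)/L^2$, for large $C_1$ we have

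$$
\frac{\nabla^2\bar\eta}{\bar\eta}\le\frac{3|\nabla a|^2}{4R^2}\le\frac{\tau^2}{R}\le\bar N-a .
$$

The ratio $\eta/\bar\eta$ vanishes at infinity. At its maximum, $\nabla^2\eta/\eta\le\nabla^2\bar\eta/\bar\eta$, so $c_0\eta^2\le\bar N$ there and hence everywhere. Consequently $c_0\eta^2\le a_++\tau$ and $c_0w_+\eta^2\le\tau^2$.

For a lower barrier, take a cube of side $L^{1/3}$ centered at a point $\mathbf r_0$ of the cloud. Let $\psi$ be its lowest Dirichlet mode, with $\psi(\mathbf r_0)=1$. At a maximum $\mathbf r_*$ of $\psi/\eta$,

$$
w(\mathbf r_*)\ge\nabla^2\psi/\psi=-3\pi^2L^{-2/3},\qquad \eta(\mathbf r_0)\ge\eta(\mathbf r_*).
$$

Since $a$ varies by $O(\tau)$ over the cube, the second bound in (A1) follows.

Finally, $\langle w\eta^2\rangle=-\langle|\nabla\eta|^2\rangle$, so $\langle|w|\eta^2\rangle=2\langle w_+\eta^2\rangle+\langle|\nabla\eta|^2\rangle$. The cloud contributes $O(\tau^2)$ to $\langle w_+\eta^2\rangle$, and its exterior contributes at most $2X[\eta]$. This proves the third bound.

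### Step 2. Removing the Raman term

Integration by parts gives $K\int\Psi^\dagger\Sigma\Psi=2\,\mathrm{Re}\int\partial_x\Psi^\dagger T\Psi$. The Raman term in $F/L^3$ is thus bounded in magnitude by $\frac12\langle|\nabla\Psi|^2\rangle+C\epsilon\langle|\Psi|^2\rangle$. Comparing a minimizer with the state $(\eta,0)$ yields

$$
F[\Psi]\le F_\eta+C\epsilon L^3,\qquad X[\Psi]\lesssim\tau^2+\epsilon\lesssim\epsilon^{2/3}.
$$

Write $\Psi=(1-\beta\Sigma)\Phi$. Then $X[\Phi]\lesssim\epsilon^{2/3}$ as well, and the rest of this step applies to any $\Phi$ with this property. The kinetic and Raman terms combine exactly into

$$
\Big\langle|(1-\beta\Sigma)\nabla\Phi|^2-\beta^2K^2|\Phi|^2+\beta^3K^2\Phi^\dagger\Sigma\Phi+2\beta^2K\,\mathrm{Re}\,\partial_x\Phi^\dagger\Sigma T\Phi\Big\rangle .
$$

This equals $\langle|\nabla\Phi|^2\rangle-E_L\hat\Omega^2\langle n\rangle+o(\epsilon)$.

With $\varrho=|\Psi|^2-\eta^2$, the spin-independent potential terms are

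$$
-a|\Psi|^2+\frac{c_0}{2}|\Psi|^4=-a\eta^2+\frac{c_0}{2}\eta^4+w\varrho+\frac{c_0}{2}\varrho^2 .
$$

In $w\varrho$ we may replace $|\Psi|^2$ by $|\Phi|^2$, at a cost $O(\beta\langle|w||\Phi|^2\rangle)$. This cost is $O(\epsilon^{7/6})$, by (A1), the Cauchy-Schwarz inequality and

$$
|w||\Phi|^2\le a_-|\Phi|^2+c_0|\eta^2-n|\big(\eta^2+|\eta^2-n|+\big||\Phi|^2-n\big|\big).
$$

Following Lassoued and Mironescu [20], put $\Phi=\eta u$ and use the identity $\langle|\nabla\Phi|^2+w|\Phi|^2\rangle=\langle\eta^2|\nabla u|^2\rangle$.

The terms in $\Delta$ and $c_2$ are already of order $\epsilon$. In them we may replace $|\Psi|^2$ by $n$, and $f_\epsilon$ by $f=|u_\uparrow|^2/|u|^2=f_\epsilon+O(\beta)$. Denoting the explicit integral in (5) by $E_c$, we obtain

$$
\frac{F[\Psi]-F_\eta-E_c}{L^3}=Y+\Big\langle-\Delta nf+\frac{|c_2|}{2}n^2f^2\Big\rangle+o(\epsilon),\qquad
Y=\Big\langle\eta^2|\nabla u|^2+\frac{c_0}{2}\varrho^2\Big\rangle .
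\tag{A2}
$$

For a minimizer, it follows that $Y\lesssim\epsilon$.

### Step 3. Lower bound on the stripe energy

Write $u=(1+\xi)z$ with $|z|=1$ and $1+\xi=|u|$. Then

$$
|\nabla u|^2=|\nabla\xi|^2+|\nabla u-z\nabla\xi|^2,
$$

and we set $J=\langle\eta^2|\nabla u-z\nabla\xi|^2\rangle$.

Fix a smooth cutoff $0\le\chi(\mathbf r/L)\le1$, compactly supported in the cloud. On its support, $\eta^2$ is bounded below and $|\xi|\le\big||u|^2-1\big|$. Hence $|\nabla u|^2+\xi^2$ has average $O(\epsilon)$ there.

Put $\tilde u=u/\max(1,|u|)$, which satisfies $|\nabla\tilde u|\le|\nabla u|$. The functions $p=\tilde u^\dagger\Sigma\tilde u$ and $q=\tilde u^\dagger T\tilde u$ are bounded. With $h=f(1-f)$, on the support of $\chi$ they obey

$$
\partial_xp=Kq+O(|\nabla u|),\qquad \partial_xq=-Kp+O(|\nabla u|),\qquad p^2+q^2=4h+O(|\xi|),
$$

$$
\varrho=2\eta^2(\xi-\beta p)+O(\xi^2+\beta^2).
\tag{A3}
$$

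In particular, $\partial_x(pq)=K(q^2-p^2)+O(|\nabla u|)$. In an average against a Lipschitz function of $\mathbf r/L$ supported there, we may therefore replace both $p^2$ and $q^2$ by $2h$, with error $O(\sqrt\epsilon)$.

Let $\lambda=\nu/(1+\nu)$, where now $\nu=2c_0n/K^2$. Then

$$
P\equiv n\lambda K^2=2c_0n^2(1-\lambda),\qquad 2\beta^2P=\gamma n^2 .
\tag{A4}
$$

Choose $\zeta_1=\chi\beta\lambda Kq$ and $\zeta_2=-2\chi\beta(1-\lambda)p$ in the elementary relations

$$
\eta^2|\nabla\xi|^2\ge2n\zeta_1\partial_x\xi-\frac{n^2\zeta_1^2}{\eta^2},\qquad
\varrho^2=(\varrho-n\zeta_2)^2+2n\zeta_2\varrho-n^2\zeta_2^2 .
$$

Insert (A3), and replace $\eta^2$ by $n$ at a cost $o(\epsilon)$. After an integration by parts, the terms linear in $\xi$ are

$$
\big\langle2\xi\,[-\partial_x(n\zeta_1)+c_0n^2\zeta_2]\big\rangle .
$$

By (A4), the leading parts of the bracket cancel. What remains of it is $O(\beta|\nabla u|+\beta/L)$, so this average is $O(\epsilon^{3/2})$.

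The terms without $\xi$ are

$$
\beta^2\big\langle P\,[\,2\chi p^2-\chi^2\lambda q^2-\chi^2(1-\lambda)p^2\,]\big\rangle=\big\langle(2\chi-\chi^2)\gamma n^2h\big\rangle+o(\epsilon).
$$

Altogether,

$$
Y\ge J+\big\langle(2\chi-\chi^2)\gamma n^2h\big\rangle+\frac{c_0}{2}\big\langle(\varrho-n\zeta_2)^2\big\rangle-o(\epsilon).
\tag{A5}
$$

### Step 4. Upper bound

Let $z(\mathbf r/L)$ be a smooth unit spinor with bounded derivatives. Take

$$
\Psi=(1-\beta\Sigma)\,\eta\,(1+\beta\lambda p)\,z,\qquad p=z^\dagger\Sigma z,\qquad q=z^\dagger Tz .
$$

The corresponding $\Phi$ has $X[\Phi]\lesssim\epsilon^{2/3}$, so (A2) applies. Here

$$
\nabla\xi=\beta\lambda Kq\,\hat{\mathbf x}+O(\beta/L),\qquad \varrho=-2\beta(1-\lambda)\eta^2p+O(\beta^2\eta^2).
$$

Averaging $p^2$ and $q^2$ as before gives

$$
Y=\big\langle n|\nabla z|^2+\gamma n^2h\big\rangle+o(\epsilon).
$$

For $z=(\sin\theta,\cos\theta)$, the right side of (A2) is therefore $\mathcal E[f]/L^3+o(\epsilon)$.

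Smooth $\theta$ suffice to approach the infimum of $\mathcal E$. Indeed, replacing a finite-energy $\theta(\mathbf r)$ by $\theta(\mathbf r/(1+t))$ changes $\mathcal E$ arbitrarily little for small $t>0$. The new function is in $H^1$ on a neighborhood of the closed cloud and can be mollified. This proves the upper bound in (5).

### Step 5. Passing to the limit

First let $\kappa$ be fixed, so that $\epsilon L^2$ is constant. In the variable $\mathbf r/L$, the bound $Y\lesssim\epsilon$ makes $u$ bounded in $H^1$ on compact subsets of the cloud. A subsequence converges to a unit spinor $u_\infty$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.

Since $\xi\to0$, its gradient tends weakly to zero. Also $z\to u_\infty$ strongly and boundedly. Thus $\nabla u-z\nabla\xi$ tends weakly to $\nabla u_\infty$. By lower semicontinuity, $\liminf L^2J$ is at least the scaled integral of $n|\nabla u_\infty|^2$.

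Write $|u_{\infty\uparrow}|=\sin\theta$, so that $|\nabla u_\infty|^2\ge|\nabla\theta|^2$. Insert (A5) into (A2), take the limit, and then let $\chi$ increase to 1 in the cloud. This gives the lower bound in (5).

Comparison with Step 4 shows that the limiting fraction minimizes $\mathcal E$ and that all discarded nonnegative terms vanish. The vanishing of the square in (A5) is Eq. (6). If the limit is mixed, the equality $|\nabla u_\infty|^2=|\nabla\theta|^2$ forces both phases to be constant. If it is pure, the stripe term is negligible and $\phi$ is arbitrary.

Now let $\kappa\to0$, and discard $J\ge0$. The lower bound becomes $\int n\min_fW$. For each fixed smooth $\theta(\mathbf r/L)$, the gradient energy is $o(\epsilon L^3)$, so Step 4 attains this bound. The same comparison shows that $\min\mathcal E=\int n\min_fW+o(\epsilon L^3)$. Hence (5) and (6) hold, and

$$
\big\langle n\,[W(n,f_\epsilon)-\min_fW]\big\rangle=o(\epsilon).
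$$

The pointwise minimizer is unique for all but at most one value of $n>0$, so $f_\epsilon$ converges to it in $L^2(n)$. The same argument applies to the minimizers of $\mathcal E$ as $\kappa\to0$. This completes the proof of the theorem. ∎
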